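\documentclass[aps,twocolumn,amsmath,amssymb,prx]{revtex4-2}
\begin{document}

\title{Measuring chirality-induced spin polarization in randomly oriented molecules by magnetic resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electron transfer through a chiral bridge produces radical pairs with some triplet character. Establishing whether the two spins are also polarized has so far been thought to need molecules that point in a common direction. Here we show that this orientation can be replaced by three microwave pulses, applied before photo-excitation to an attached qubit carrying a $^{14}$N nucleus. The resulting difference spectrum of a random, even racemic, frozen solution is linear in the polarization and vanishes for every unpolarized state. We obtain it in closed form and show that it generically determines the whole polarization vector. For a linear molecule, the method works whenever symmetry allows any magnetic resonance experiment to work. A variant needs no qubit.
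\end{abstract}
\maketitle

The spin dependence of electron motion through chiral matter, known as chirality-induced spin selectivity (CISS), still lacks an agreed explanation \cite{Bloom}. Photo-induced electron transfer (ET) in donor--chiral bridge--acceptor molecules (D-$\chi$-A) is a clean test, since it involves no electrodes or substrates. The bridge could merely rotate the transferred spin \cite{Fay}, or it could leave opposite polarizations on D and A \cite{FayLimmer,Chiesa26}.

Chiesa {\it et al.} \cite{Chiesa21} proposed to settle this point with a molecular qubit (Q), whose electron paramagnetic resonance (EPR) lines report the polarization of A. Their scheme needs a sample with polar orientation. In a random solution the polarization cancels, and only a change of line shape survives \cite{Chiesa21,Luo,Ren}. Such changes have since been observed by time-resolved EPR (TR-EPR) in solutions and liquid crystals \cite{Eckvahl23,Eckvahl24,Latawiec}. However, they measure the triplet weight, which polarized and unpolarized states can share. Sensing by nitrogen-vacancy centers relies on molecules oriented by a surface \cite{Volker}. Recent analyses conclude that the polarization is accessible only with unidirectional alignment \cite{Chiesa26,Cantarella} or at short times \cite{Cantarella}, and that isotropic spectra cannot separate the efficiency of CISS from its direction \cite{Cantarella}.

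We show here that the polarization can be measured in a random frozen solution, from spectra recorded after all coherences have decayed. A short pulse sequence gives the qubit opposite polarizations in molecules that point in opposite directions. The qubit thus labels the orientation of each molecule, and the contributions which usually cancel now add. All results are analytical, with the longer derivations given in the Supporting Information (SI).

{\it D-$\chi$-A-Q system --}
We set $\hbar=1$. The static field is along the laboratory axis $Z$ and the microwave field is along $X$. A molecule with orientation $R$ sees the static field along a unit vector ${\bf b}$ of its own frame. Any state of the pair produced by ET can be written as
\begin{equation}
\rho=\tfrac14+\tfrac12({\bf P}_D\cdot{\bf S}_D+{\bf P}_A\cdot{\bf S}_A)+{\bf S}_D\cdot{\bf C}\cdot{\bf S}_A ,
\end{equation}
where ${\bf P}_i=2\langle{\bf S}_i\rangle$ are the local polarizations and ${\bf C}$ contains the correlations. Taking the chiral axis ${\bf n}$ as quantization axis, the usual candidates are:
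\begin{enumerate}
\item The singlet $|S\rangle$, or a state obtained from it by rotating one spin \cite{Fay}. These have ${\bf P}_D={\bf P}_A=0$.
\item The mixture $\rho_p$ of $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$ with weights $(1\pm p)/2$ \cite{Chiesa21}. It has ${\bf P}_D=-{\bf P}_A=p\,{\bf n}$, while ${\bf C}$ is independent of $p$.
\item The superposition $\cos\frac\theta2|S\rangle+e^{i\gamma}\sin\frac\theta2|T_0\rangle$, with $p=\sin\theta\cos\gamma$. Ordinary TR-EPR gives $\theta$ and leaves $\gamma$ undetermined \cite{Cantarella}.
\end{enumerate}

We make four assumptions. (i) The molecules are rigid and immobile. (ii) ET is fast and unaffected by Q, so that ${\bf P}_{D,A}$ and ${\bf C}$ are fixed in the molecular frame. (iii) The EPR lines of Q are well separated from those of the pair. (iv) Each nucleus is initially unpolarized and couples either to Q or to the pair. The Hamiltonian is then
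\begin{equation}
H=H_Q+H_{RP}+S_Q^Z\,G .
\end{equation}
Here $H_Q$ describes the qubit in the rotating frame, its nuclei, and pulses of phase $\phi$. Between pulses it conserves $S_Q^Z=m=\pm\frac12$. The term $H_{RP}$ contains arbitrary Zeeman, exchange, dipolar, hyperfine and quadrupole interactions of the pair. The operator $G$ is linear in ${\bf S}_A$ and ${\bf S}_D$. Before the laser flash only $H_Q$ is relevant.

Let $\bar R$ be the orientation reached from $R$ by a half turn about $Y$, which reverses ${\bf b}$. The two orientations are equally probable in an isotropic solution, and also in a nematic with its director along a laboratory axis. The half turn reverses the $XY$, $YX$, $YZ$ and $ZY$ components of every molecular tensor. Since $S^X$ and $S^Z$ are real matrices and $S^Y$ is imaginary, each term of $H$ obeys
\begin{equation}
H(\bar R;\phi)=H(R;-\phi)^* .
\label{sym}
\end{equation}
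In the same way, the ${\bf C}$ term of $\rho$ goes into its complex conjugate. The ${\bf P}$ terms go into {\it minus} their conjugates, because the half turn reverses the $X$ and $Z$ components of a vector.

Consider now the TR-EPR spectrum of the pair in linear response, after coherences have decayed. With the qubit in level $m$ it reads
\begin{align}
s_m(\omega)&=\sum_{E_k>E_l}(W_{lk}-W_{kl})\,L(\omega-E_k+E_l),\nonumber\\
W_{lk}&={\rm Tr}[\Pi_l\rho\Pi_l\,\mu\Pi_k\mu].
\end{align}
Here $E_k$ and $\Pi_k$ are the eigenvalues and spectral projectors of $H_{RP}+mG$, $\mu$ is the magnetic moment of the pair along $X$, and $L$ is a normalized line shape. Each $W_{lk}$ is the trace of a product of two Hermitian operators, so it is unchanged by complex conjugation. Splitting $s_m=s_m^C+s_m^P$ according to the terms of $\rho$, we find
\begin{equation}
s_m^C(\bar R)=s_m^C(R),\qquad s_m^P(\bar R)=-s_m^P(R).
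\label{parity}
\end{equation}
Hence $s^P_m$ disappears from the average over orientations. This is the known cancellation \cite{Luo,Chiesa21}, in a form valid for any $H_{RP}$. To avoid it we need a weight that is odd under $R\to\bar R$.

{\it Labelling the orientation with a qubit --}
The qubit starts with a thermal polarization $\epsilon=\langle\sigma^Z\rangle$, where $\sigma^Z=2S_Q^Z$. A pulse sequence much shorter than $T_1$, with propagator $U(R)$, changes it to $\epsilon\zeta(R)$, with
\begin{equation}
\zeta(R)={\rm Tr}[\sigma^ZU\sigma^ZU^\dagger]/{\rm Tr}\,1 .
\end{equation}
We define the {\it mirror} sequence by reversing the order of all pulses and delays and the sign of all phases. Since $H^*=H^T$, Eq.~(\ref{sym}) shows that its propagator is $U(\bar R)^T$. Transposing under the trace then gives $\tilde\zeta(R)=\zeta(\bar R)$, a reciprocity relation of the Onsager type. Therefore the {\it label}
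\begin{equation}
\lambda(R)=\tfrac12[\zeta(R)-\tilde\zeta(R)]=-\lambda(\bar R)
\label{odd}
\end{equation}
is exactly odd. This holds for any pulse lengths, flip angles and offsets, and for any set of nuclei on the qubit.

In the proposed experiment, the sequence is applied in the dark, the laser is fired, and the spectrum of the {\it pair} is recorded. The same is done with the mirror sequence and the two spectra are subtracted. After the flash $m$ is conserved, so the pair senses the qubit only through the populations $\frac12+m\epsilon\zeta$. Using Eqs.~(\ref{parity}) and (\ref{odd}), the difference spectrum is
\begin{equation}
\Delta I(\omega)=\epsilon\,\big\langle\lambda\,[\,s^P_{+}(\omega)-s^P_{-}(\omega)\,]\big\rangle ,
\label{main}
\end{equation}
where the brackets denote the average over orientations and $\pm$ stands for $m=\pm\frac12$.

Equation~(\ref{main}) is our central result. The correlations have dropped out, and $\Delta I$ is linear in ${\bf P}_D$ and ${\bf P}_A$. It is zero for the singlet, for the rotated singlets of Ref.~\cite{Fay}, and for any unpolarized triplet admixture. A nonzero signal thus demonstrates polarization, without a fit of $H_{RP}$ or an achiral reference. Relaxation and recombination of the pair preserve this property if their rates are equal at $R$ and $\bar R$.

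{\it A nitrogen nucleus as a compass --}
We still need a sequence for which $\lambda\ne0$. We take
\begin{equation}
(\pi/2)_X-\tau-(\pi)_X-\tau-(\pi/2)_Y ,
\label{seq}
\end{equation}
which stores the out-of-phase component of a Hahn echo. Up to a common phase shift, its mirror is obtained by replacing $(\pi)_X$ with $(\pi)_Y$. The experiment is therefore a two-step phase cycle.

Let the qubit be coupled to one $^{14}$N nucleus ($I=1$), with Larmor frequency $\omega_N$, isotropic hyperfine constant $a$ and traceless quadrupole tensor ${\bf K}$. In the two qubit levels the nucleus evolves under
\begin{equation}
H_\pm=(-\omega_N\pm a/2)\,{\bf b}\cdot{\bf I}+{\bf I}\cdot{\bf K}\cdot{\bf I}.
\label{Hn}
\end{equation}
We use the right-handed principal frame $x,y,z$ of ${\bf K}$ and define $\Delta_K=(K_x-K_y)(K_y-K_z)(K_z-K_x)$. For ideal pulses we obtain (SI, part A)
\begin{equation}
\lambda=\tfrac13\,a^3\Delta_K\,\tau^6\,w\;b_xb_yb_z ,\quad
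w=\prod_{j=1}^{6}\frac{\sin(\omega_j\tau/2)}{\omega_j\tau/2},
\label{label}
\end{equation}
where $\omega_j$ are the three gaps of $H_+$ and the three gaps of $H_-$. The factor $w$ is even in each component of ${\bf b}$.

The derivation starts from Mims' expression for the echo modulation \cite{Mims}; the eigenvalue problem (\ref{Hn}) is also treated in Ref.~\cite{Maryasov}. The odd term is governed by $\det[H_+,H_-]$. This is the invariant that Jarlskog introduced for three quark families \cite{Jarlskog}, and similar products of sines describe time-reversal violation in neutrino oscillations \cite{Krastev}. Three levels are essential: a spin-$\frac12$ nucleus gives a real echo amplitude and no label.

{\it Polarization from a random solution --}
To evaluate Eq.~(\ref{main}) we take the weak-coupling limit, in which the D and A resonances are separated by much more than their coupling $d\,S_D^ZS_A^Z$. The A-Q coupling is $J S_Q^ZS_A^Z$, with $J=J_0[1-3({\bf r}\cdot{\bf b})^2]$ and ${\bf r}$ the A-Q direction. The acceptor lines lie at $\omega_A+mJ+m_Dd$. Their intensities are $-{\bf P}_A\cdot{\bf b}/2-m_D\,{\bf b}\cdot{\bf C}\cdot{\bf b}$, with $m_D=\pm\frac12$. The acceptor part of the difference spectrum is then
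\begin{align}
\Delta I_A(\omega)=-\epsilon\Big\langle&\lambda\,({\bf P}_A\cdot{\bf b})\sum_{m,m_D}m\nonumber\\
&\times L(\omega-\omega_A-mJ-m_Dd)\Big\rangle .
\label{IA}
\end{align}
It has zero area and first moment $M_1=-\epsilon\langle\lambda J\,{\bf P}_A\cdot{\bf b}\rangle$. In an isotropic sample only the monomial $b_xb_yb_z$ in $J\,{\bf P}_A\cdot{\bf b}$ survives the average, because $w$ is even in each component. Hence
\begin{align}
M_1&=6\epsilon J_0\Lambda\,(P_A^xr_yr_z+P_A^yr_zr_x+P_A^zr_xr_y),\label{M1}\\
\Lambda&=\tfrac13a^3\Delta_K\tau^6\,\langle w\,(b_xb_yb_z)^2\rangle .\nonumber
\end{align}
For the linear chain of Ref.~\cite{Chiesa21}, ${\bf r}={\bf n}$ and ${\bf P}_A=-p\,{\bf n}$, so that
\begin{equation}
M_1=-18\,\epsilon J_0\Lambda\;n_xn_yn_z\;p .
\label{chain}
\end{equation}
Given the structure of the molecule and the relative sign of $a$ and ${\bf K}$, this yields both the size and the sign of $p$. For state 3 it supplies the missing $\cos\gamma$.

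For this chain, with isotropic $g$ tensors and initial state $\rho_p$, the polarization is measurable in an isotropic sample {\it if and only if}
\begin{equation}
a\,\Delta_K\,n_xn_yn_z\neq0 .
\label{crit}
\end{equation}
To see that the condition is sufficient, note that $w>0$ as long as all $\omega_j\tau<2\pi$. Thus $\Lambda\neq0$ at short $\tau$ and, by analyticity, at all but isolated values of $\tau$.

Conversely, suppose that the product vanishes. Then there is a half turn of the molecule which reverses ${\bf n}$ and preserves all interactions affecting the electrons. If $n_i=0$, its axis is the principal axis $i$. If $\Delta_K=0$, it is perpendicular to ${\bf n}$ and to the symmetry axis of ${\bf K}$. If $a=0$, any axis perpendicular to ${\bf n}$ will do. This rotation turns $\rho_p$ into $\rho_{-p}$. The averaged response to any sequence of uniform magnetic fields is therefore even in $p$. Being also affine in $p$, it is constant. Hence no other magnetic resonance experiment can succeed where sequence (\ref{seq}) fails.

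The method also gives the direction of the polarization. If the acceptor has an anisotropic $g$ tensor, the first three moments of $\Delta I_A$ are three linear functions of ${\bf P}_A$. For generic parameters they are independent (SI, part C). A single isotropic spectrum then determines all components of ${\bf P}_A$, which removes the ambiguity between efficiency and tilt found in Ref.~\cite{Cantarella}.

As a reference for the size of the signal we take a perfectly poled sample with ${\bf b}={\bf n}$, in which the qubit is alternately left alone and inverted ($\lambda=1$). It gives $M_1^{0}=-2\epsilon J_0p$. The ratio $M_1/M_1^0$ equals $9\Lambda n_xn_yn_z$ in an isotropic solution, and $\lambda({\bf n})$ in a perfectly ordered nematic with ${\bf b}=\pm{\bf n}$.

Nitrogen ligands of VO$^{2+}$ have hyperfine constants of several MHz \cite{Astashkin}. As an illustration we choose $a/2\pi=7.6$ MHz and ${\bf K}/2\pi={\rm diag}(-0.3,-0.9,1.2)$ MHz. At Q-band $\omega_N/2\pi=3.8$ MHz, so the exact cancellation condition \cite{Flanagan} is met. With $\tau=305$ ns and ${\bf n}=(1,1,1)/\sqrt3$ we find (SI, part B)
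\begin{equation}
\left|\frac{M_1}{M_1^0}\right|_{\rm isotropic}>0.025,\qquad
\left|\frac{M_1}{M_1^0}\right|_{\rm nematic}=0.63 .
\end{equation}
The isotropic signal is small, but it has no background in this model. A non-polar liquid crystal recovers most of the signal of a poled sample. Both numbers assume ideal pulses and $2\tau\ll T_2$. Imperfect pulses change the size of $\lambda$ but not its parity. Corrections to weak coupling are bounded in the SI, part D.

Some limits of the scheme should be noted. The mirror image of a molecule has the same magnetic tensors and the same axial vectors ${\bf P}_{D,A}$, while both ${\bf n}$ and $p$ change sign. The two enantiomers thus give the same $\Delta I$: they are not distinguished, and a racemate can be used. The twist of the ligand relative to the bridge must instead be locked, since opposite twists give opposite signals. The ligand field must also have low symmetry. For instance, four nitrogens related by a fourfold axis, as in a vanadyl porphyrin, cancel the $b_xb_yb_z$ term.

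Finally, assumption (ii) can be relaxed to let the field act during ET \cite{Chiesa26}. At weak coupling, ${\bf C}$ gives a first moment independent of $m$ and still drops out of $M_1$. The relation $M_1=-\epsilon\langle\lambda J\,{\bf P}_A\cdot{\bf b}\rangle$ then holds with a field-dependent ${\bf P}_A$. It rejects any polarization that simply follows the field, such as the thermal one.

{\it Spin echo on D-$\chi$-A without a qubit --}
If the $^{14}$N belongs to the acceptor, the qubit and the thermal factor $\epsilon$ can both be removed. We consider a weakly coupled pair with no other quadrupolar nuclei and $d=d_0[1-3({\bf n}\cdot{\bf b})^2]$. Once the initial coherences have decayed, the sequence $(\pi/2)_X-\tau-(\pi)_X-\tau$ is applied to both radicals.

The first pulse turns the ${\bf C}$ term into zero- and double-quantum coherences, which are not detected. The donor echo forms along $Y$. The acceptor echo is that of the SI, part A, multiplied by the dipolar modulation $\cos d\tau$. The echo along $X$, normalized to a fully polarized spin, is thus
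\begin{equation}
E=-\langle\lambda\,\cos(d\tau)\,{\bf P}_A\cdot{\bf b}\rangle .
\end{equation}
In a perfectly ordered nematic, $E=p\,\lambda({\bf n})\cos2d_0\tau$, which can be comparable to $p$ itself.

For an isotropic solution we set $u={\bf n}\cdot{\bf b}$. The average $\langle\lambda u\rangle$ vanishes, while $\langle b_xb_yb_zu^3\rangle$ and $\langle b_xb_yb_zu^5\rangle$ equal $n_xn_yn_z$ times $2/35$ and $4/63$, respectively. Expanding the cosine gives
\begin{equation}
E=-\tfrac{4}{105}\,p\,a^3\Delta_K\,n_xn_yn_z\,d_0^2\,\tau^8+O(\tau^{10}).
\end{equation}
Hence $E$ survives the spherical average under the same condition (\ref{crit}). The usual out-of-phase echo of correlated pairs \cite{Salikhov} shares this detection channel. It varies as $\sin2\beta$ with the first flip angle $\beta$, whereas $E$ varies as $\sin\beta$, so the two can be separated.

In conclusion, measuring the spin polarization produced by CISS does not require a polar sample. A qubit with a suitably tilted nitrogen ligand can record which way each molecule points, and a two-step phase cycle then isolates the polarization from all spin correlations. This would allow polarizing and non-polarizing mechanisms to be told apart in the frozen solutions and liquid crystals already used in experiments.

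\section*{Supporting Information}

{\it A. The label --}
Let $U_\pm=e^{-iH_\pm\tau}$. The first pulse of sequence (\ref{seq}) turns $\sigma^Z$ into $-\sigma^Y$, and the last turns $-\sigma^X$ into $\sigma^Z$. In between, the offset is refocused and
\[
|+\rangle\langle-|\;\to\;|-\rangle\langle+|\otimes V,\qquad V=U_-U_+U_-^\dagger U_+^\dagger .
\]
Hence $\zeta={\rm Im\,Tr}\,V/3$. The pulse $(\pi)_Y$ reverses the sign, so $\lambda={\rm Im\,Tr}\,V/3$.

Define $T(B,A,B',A')={\rm Tr}[BAB'A'-B'ABA']$, so that $2i\,{\rm Im\,Tr}\,V=T(U_-,U_+,U_-^\dagger,U_+^\dagger)$. Let $A,A'$ be polynomials in $H_+$ and $B,B'$ polynomials in $H_-$. Then $T$ is antisymmetric in each pair and vanishes if any argument is the identity. For three levels we can write $U_\pm=c_0+c_1H_\pm+c_2H_\pm^2$, with coefficients depending on the sign. Setting $D_\pm=c_1c_2^*-c_2c_1^*$, we get
\[
2i\,{\rm Im\,Tr}\,V=D_+D_-\,T(H_-,H_+,H_-^2,H_+^2).
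\]
Expanding the cube shows that the last factor is $-\frac13{\rm Tr}[H_+,H_-]^3$. This equals $-\det[H_+,H_-]$, since the commutator is a traceless $3\times3$ matrix.

To find $D_\pm$, let $E_j$ be the eigenvalues of $H_\pm$ and $v_j=e^{-iE_j\tau}$. The determinant with rows $(1,v_j,v_j^*)$ is $D_\pm$ times that with rows $(1,E_j,E_j^2)$. Both reduce to Vandermonde determinants, and equal $8i\prod_{j<k}\sin[(E_k-E_j)\tau/2]$ and $\prod_{j<k}(E_k-E_j)$, respectively. Degenerate cases follow by continuity. Thus $D_+D_-=-\tau^6w$ and
\begin{equation}
\lambda=\frac{\tau^6w}{6i}\,\det[H_+,H_-].
\label{det}
\end{equation}
This formula also holds for an anisotropic hyperfine tensor.

For Eq.~(\ref{Hn}) we use the Cartesian basis, in which $(I_k)_{ij}=-i\varepsilon_{ijk}$ and ${\bf I}\cdot{\bf K}\cdot{\bf I}=-{\rm diag}(K_x,K_y,K_z)$. The commutator $a[{\bf b}\cdot{\bf I},{\bf I}\cdot{\bf K}\cdot{\bf I}]$ is then symmetric with zero diagonal. Its $xy$ element is $-iab_z(K_x-K_y)$, and the others follow cyclically. Its determinant is $2ia^3\Delta_Kb_xb_yb_z$, which gives Eq.~(\ref{label}).

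In the same basis, with $\omega_\pm=-\omega_N\pm a/2$, the eigenvalues of $H_\pm$ solve
\begin{equation}
E^3-\Big(\omega_\pm^2+\tfrac12\sum_iK_i^2\Big)E=\omega_\pm^2\,q-K_xK_yK_z ,
\label{cubic}
\end{equation}
where $q=\sum_iK_ib_i^2$. Hence $w$ depends on ${\bf b}$ only through $q$.

{\it B. Size of the signal --}
At exact cancellation $\omega_+=0$ and $\omega_-=-a$. The eigenvalues of $H_+$ are $-K_i$. Let $e$ be the middle eigenvalue of $H_-$, and put $\Omega^2=a^2+\frac12\sum_iK_i^2$ and $\kappa^2=\Omega^2-\frac34e^2$. The gaps of $H_-$ are $2\kappa$ and $\kappa\pm\frac32e$. Equation~(\ref{label}) becomes
\begin{align*}
\lambda&=\tfrac{16}{3}\,\Theta\,F\,\big[\cos\tfrac32e\tau-\cos\kappa\tau\big]\,b_xb_yb_z ,\\
F&=\frac{a^3\sin\kappa\tau}{\kappa(\Omega^2-3e^2)},\qquad
\Theta=\prod_{\rm cyclic}\sin\frac{(K_i-K_j)\tau}{2}.
\end{align*}

We now express frequencies in MHz, so that $\tau$ enters as $2\pi\tau=1.9164~\mu$s. The chosen parameters give $|\Theta|=0.487$ and $\Omega^2=58.93$. Equation~(\ref{cubic}) reads
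\[
e\,(58.93-e^2)=0.324-57.76\,q .
\]
For ${\bf b}=(1,1,1)/\sqrt3$ we have $q=0$, $e=0.0055$ and $F=0.815$. The square bracket is $1.543$, so $|\lambda|=0.63$.

For a general orientation, $e$ is monotonic in $q$ and equals $-K_i$ along axis $i$. Hence $-1.2\le e\le0.9$, which implies $2.009<\kappa\tau-4\pi<2.145$. It follows that $-\cos\kappa\tau>0.424$ and $0.813<F<0.958$. Using $1-\cos x\le x^2/2$,
\[
F\big[\cos\tfrac32e\tau-\cos\kappa\tau\big]>0.813\times1.424-0.479\,(\tfrac32e\tau)^2 .
\]
Let an overbar denote the average with the normalized weight $105(b_xb_yb_z)^2$. Then $\overline{b_i^2}=1/3$, $\overline{b_i^4}=5/33$ and $\overline{b_i^2b_j^2}=3/33$ for $i\ne j$. Therefore $\bar q=0$ and $\overline{q^2}=\frac2{33}\sum_iK_i^2=0.1418$.

Since $58.93-e^2\ge57.49$, we obtain $\overline{e^2}<0.144$ and $\overline{(3e\tau/2)^2}<1.19$. The average of the right-hand side above thus exceeds $0.587$, and
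\[
|\Lambda|>\tfrac{16}{3}\times0.487\times0.587/105>0.0145 .
\]
For ${\bf n}=(1,1,1)/\sqrt3$ this gives $|M_1/M_1^0|=\sqrt3\,|\Lambda|>0.025$.

{\it C. The polarization vector --}
Let $\delta({\bf b})$ be the offset of $\omega_A$ from its isotropic value, and let $L$ be a Gaussian of variance $\sigma_L^2$. From Eq.~(\ref{IA}), the moments about the isotropic resonance are $M_k=-\epsilon\,{\bf P}_A\cdot\langle\lambda f_k{\bf b}\rangle$, where
\begin{gather*}
f_1=J,\qquad f_2=2J\delta,\\
f_3=J\big(3\delta^2+\tfrac14J^2+\tfrac34d^2+3\sigma_L^2\big).
\end{gather*}
The determinant of the three vectors $\langle\lambda f_k{\bf b}\rangle$ is analytic in $\tau$, in the geometry and in the coupling constants. If it is nonzero at one point, it vanishes only on a set of measure zero.

We take a linear chain with ${\bf n}=(0,1,1)/\sqrt2$ and $\delta=\Gamma(b_x+b_y)b_z$. As $\tau\to0$ we have $w\to1$, so it is enough to consider ${\bf V}_k=\langle b_xb_yb_zf_k{\bf b}\rangle$. Both $J$ and $d$ are proportional to $1-\frac32(b_y^2+b_z^2)-3b_yb_z$. Keeping only monomials even in every component, we find
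\begin{align*}
&{\bf V}_1=(-J_0/35,\,0,\,0),\\
&V_2^y=2\Gamma J_0\langle b_x^2b_y^2b_z^2[1-\tfrac32(b_y^2+b_z^2)]\rangle=0,\\
&V_2^z=-6\Gamma J_0\langle b_x^2b_y^2b_z^4\rangle,\\
&V_3^y=-18\Gamma^2J_0\langle b_x^2b_y^4b_z^4\rangle .
\end{align*}
The determinant is $-V_1^xV_2^zV_3^y\ne0$, as required.

{\it D. Beyond weak coupling --}
Equation~(\ref{main}) does not rely on weak coupling. To check Eq.~(\ref{M1}), we restore the flip-flop term $f(S_D^XS_A^X+S_D^YS_A^Y)$, taking ${\bf P}_D=-{\bf P}_A$ and neglecting the D-Q coupling. Put $P={\bf P}_A\cdot{\bf b}$ and $\Delta_m=\omega_A-\omega_D+mJ$, and write $(\Delta_m,f)=\Omega_m(\cos\alpha,\sin\alpha)$.

The polarization contributes populations $n_\pm=\pm\frac P2\cos\alpha$ to the two central levels. Each level gives two lines with intensities $n_\pm(1\pm\sin\alpha)$ and $-n_\pm(1\pm\sin\alpha)$, separated by $d\mp\Omega_m$. The first moment of the whole spectrum $s_m^P$ is therefore
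\[
-P\left[\Delta_m-\frac{d\,f\,\Delta_m}{\Delta_m^2+f^2}\right].
\]
Let $\Delta_{\min}=|\omega_A-\omega_D|-|J|/2$ be positive. Between $\Delta_-$ and $\Delta_+$, the derivative of the second term with respect to $\Delta_m$ is at most $|df|/\Delta_{\min}^2$ in modulus. At each orientation, $J$ in $M_1$ thus changes by at most this fraction. For a dipolar coupling ($f=-d/2$) with $r_{DA}=25$~\AA, $r_{AQ}=15$~\AA\ and $\Delta g=0.002$ at Q-band, the fraction is below $7\%$.

\begin{thebibliography}{99}
\bibitem{Bloom} B. P. Bloom, Y. Paltiel, R. Naaman, and D. H. Waldeck, Chem. Rev. {\bf 124}, 1950 (2024).
\bibitem{Fay} T. P. Fay, J. Phys. Chem. Lett. {\bf 12}, 1407 (2021).
\bibitem{FayLimmer} T. P. Fay and D. T. Limmer, Nano Lett. {\bf 21}, 6696 (2021).
\bibitem{Chiesa26} A. Chiesa, D. K. A. Phan Huu, A. Cantarella, L. Celada, M. R. Wasielewski, P. Santini, and S. Carretta, arXiv:2604.03210.
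\bibitem{Chiesa21} A. Chiesa {\it et al.}, J. Phys. Chem. Lett. {\bf 12}, 6341 (2021); arXiv:2105.02350.
\bibitem{Luo} J. Luo and P. J. Hore, New J. Phys. {\bf 23}, 043032 (2021).
\bibitem{Ren} Y. Ren and P. J. Hore, J. Chem. Phys. {\bf 159}, 145104 (2023).
\bibitem{Eckvahl23} H. J. Eckvahl {\it et al.}, Science {\bf 382}, 197 (2023).
\bibitem{Eckvahl24} H. J. Eckvahl {\it et al.}, J. Am. Chem. Soc. {\bf 146}, 24125 (2024).
\bibitem{Latawiec} E. I. Latawiec {\it et al.}, Proc. Natl. Acad. Sci. U.S.A. {\bf 122}, e2515120122 (2025).
\bibitem{Volker} L. A. V\"olker, K. Herb, E. Janitz, C. L. Degen, and J. M. Abendroth, J. Chem. Phys. {\bf 158}, 161103 (2023).
\bibitem{Cantarella} A. Cantarella, D. K. A. Phan Huu, P. Santini, M. R. Wasielewski, A. Chiesa, and S. Carretta, arXiv:2610.10839.
\bibitem{Mims} W. B. Mims, Phys. Rev. B {\bf 5}, 2409 (1972).
\bibitem{Maryasov} A. G. Maryasov and M. K. Bowman, J. Phys. Chem. B {\bf 108}, 9412 (2004).
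\bibitem{Jarlskog} C. Jarlskog, Phys. Rev. Lett. {\bf 55}, 1039 (1985).
\bibitem{Krastev} P. I. Krastev and S. T. Petcov, Phys. Lett. B {\bf 205}, 84 (1988).
\bibitem{Astashkin} A. V. Astashkin, S. A. Dikanov, and Yu. D. Tsvetkov, J. Struct. Chem. {\bf 26}, 363 (1985).
\bibitem{Flanagan} H. L. Flanagan and D. J. Singel, J. Chem. Phys. {\bf 87}, 5606 (1987).
\bibitem{Salikhov} K. M. Salikhov, Yu. E. Kandrashkin, and A. K. Salikhov, Appl. Magn. Reson. {\bf 3}, 199 (1992).
\end{thebibliography}

\end{document}
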